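\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\bs}{\backslash}

\title{On products of two Eisenstein classes and the cohomology of cusped hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every interior cohomology class of degree two on a cusped hyperbolic $3$-manifold becomes a sum of cup products of two Eisenstein classes in a finite cover, with the weights of the two factors prescribed in advance. The manifold need not be arithmetic. For principal congruence subgroups of level $|N|>2$ of the Euclidean Bianchi groups, we give a spanning set of such products without raising the level. The main ingredients are an unfolding identity, a spectral gap, and the separability theorem of Agol and Wise.
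\end{abstract}

\section{Introduction}
Every modular form on $\SL(\Z)$ is a linear combination of an Eisenstein series and of products of two Eisenstein series. This follows from Rankin's method \cite{ra} and the Eichler--Shimura isomorphism (see \cite{kz}). Versions for congruence subgroups are proved in \cite{bg,dn,ik,rx}, and an elementary proof in level one has recently been found \cite{bi}. One may ask whether the same phenomenon occurs in dimension three, where modular forms are replaced by cohomology classes and the product by the cup product. As far as we know, this has not been established even for Bianchi groups. We prove it, up to a finite cover, for all cusped hyperbolic $3$-manifolds.

Let $\Gamma$ be a torsion-free, non-cocompact lattice in $G=\SL(\C)$, and put $M=\Gamma\bs\HH$. For integers $a,b\geq0$, the representation
\[ V_{a,b}={\rm Sym}^a\,\C^2\otimes{\rm Sym}^b\,\overline{\C^2} \]
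defines a local system on $M$. A cohomology class is called \emph{interior} if it comes from cohomology with compact support. When $a\neq b$, there are no non-zero interior classes (Lemma \ref{gap}). A class in $H^1(M,V_{a,b})$ is then determined by its restriction to the cusps, and we call it an \emph{Eisenstein class}; see \cite{ha,mp}.

The irreducible constituents of $V_{a,b}\otimes V_{a',b'}$ are the $V_{k,l}$ with
\[ k=a+a'-2i,\quad l=b+b'-2j\qquad(0\leq i\leq\min(a,a'),\ 0\leq j\leq\min(b,b')). \]
Writing $[u,v]=\det(u,v)$, we normalize the projection to $V_{k,l}$ by
\begin{equation}\label{proj}
u_1^a\bar u_2^b\otimes v_1^{a'}\bar v_2^{b'}\longmapsto
[u_1,v_1]^i\,\overline{[u_2,v_2]}^{\,j}\,u_1^{a-i}v_1^{a'-i}\,\bar u_2^{b-j}\bar v_2^{b'-j}.
\end{equation}
Cup products and wedge products will always be composed with this projection.

\begin{theorem}\label{main}
Let $a>b$ and $a'>b'$, and let $V_{k,l}$ be any constituent of $V_{a,b}\otimes V_{a',b'}$. Then $M$ has a finite cover $M'$ such that the image of the cup product
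\[ H^1(M',V_{a,b})\otimes H^1(M',V_{a',b'})\longrightarrow H^2(M',V_{k,l}) \]
contains the pull-back of every interior class of $H^2(M,V_{k,l})$. If $k=l=0$, the cover can be chosen so that the image contains the pull-back of all of $H^2(M,\C)$.
\end{theorem}

\noindent
Interior classes exist only for $k=l$, and all these weights are covered, since $V_{k,k}$ occurs in $V_{k+1,k}\otimes V_{1,0}$. We make no claim when $a=b$, when $a'=b'$, or when $a-b$ and $a'-b'$ have opposite signs, and we obtain no bound for the degree of $M'$.

The case $V_{2,0}=\mathfrak{sl}_2(\C)$ has a geometric meaning. The space $H^1(M,\mathfrak{sl}_2(\C))$ consists of the infinitesimal Dehn surgery deformations of $M$, and its dimension is the number of cusps \cite{mp,th}. The product with values in $H^2(M,\C)$ is alternating, so it is zero when $M$ has one cusp; thus a cover is needed in general. Evaluated on a closed surface, this product is Goldman's symplectic form \cite{go}.

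\begin{corollary}\label{surf}
Let $S$ be a closed oriented surface mapped into $M$. Then $[S]=0$ in $H_2(M,\C)$ if and only if, for every finite cover $M'$, the form $(\alpha,\alpha')\mapsto\int_{S'}{\rm tr}(\alpha\wedge\alpha')$ vanishes on $H^1(M',\mathfrak{sl}_2(\C))$. Here $S'=S\times_MM'$.
\end{corollary}

For Bianchi groups we can control the cover, and we describe the classes explicitly. Let $(z,y)\in\C\times{\mathbb R}_{>0}$ be the usual coordinates on $\HH$, and let $e_1,e_2$ be the standard basis of $\C^2$. The group $G$ acts on $V_{a,b}$-valued forms through its actions on $\HH$ and on $V_{a,b}$. The closed form
\[ \eta_{a,b}(e_1)=(ze_1+e_2)^a\,\bar e_1^{\,b}\,dz \]
is fixed by the stabilizer of $e_1$. We may therefore define $\eta_{a,b}(u)$ for every $u\neq0$ by $\eta_{a,b}(ge_1)=g\cdot\eta_{a,b}(e_1)$. Let $\OO$ be the ring of integers of an imaginary quadratic field $K$. For $N\in\OO$ with $|N|>2$, the principal congruence subgroup $\Gamma(N)\subset\SL(\OO)$ is torsion-free, because its traces are congruent to $2$ modulo $N^2$. For $a\geq b+3$ and $\xi\in(\OO/N)^2$, the Eisenstein series
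\[ E_{a,b}(\xi)=\sum_{\substack{0\neq u\in\OO^2\\ u\equiv\xi \bmod N}}\eta_{a,b}(u) \]
converges absolutely and defines a class in $H^1(\Gamma(N)\bs\HH,V_{a,b})$. Series of this kind are studied in \cite{bcg,br,ha,it}.

\begin{theorem}\label{bianchi}
Let $\Gamma=\Gamma(N)$ with $|N|>2$.

{\rm (i)} If $a\geq b+3$ and $a'\geq b'+3$, the cover in Theorem \ref{main} can be defined by a principal congruence subgroup.

{\rm (ii)} Suppose that $\OO$ is Euclidean. Then for all $k,l\geq0$ and each integer $n\geq k+l+5$, the whole space $H^2(M,V_{k,l})$ is spanned by the products
\[ E_{n-2-r,\,s}(\xi_1)\cup E_{n-2-k+r,\,l-s}(\xi_2)\qquad(0\leq r\leq k,\ 0\leq s\leq l,\ \xi_1,\xi_2\in(\OO/N)^2). \]
\end{theorem}

As in the classical case, we argue by duality, using periods. Let $\omega$ be a closed, compactly supported $1$-form on $M$ with values in the dual space $V_{k,l}^*$, and write $\omega=df$ on $\HH$. We call $u\in\C^2\setminus\{0\}$ a \emph{cusp vector} if its image in $\PP(\C)$ is a cusp of $\Gamma$. The function $f$ is constant on a small horoball at that cusp, and we denote its value there by $\phi(u)$. For cusp vectors $u$ and $v$, we put
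\[ P_{r,s}(u,v)=\bigl\langle\phi(u)-\phi(v),\ u^rv^{k-r}\,\bar u^s\bar v^{\,l-s}\bigr\rangle\qquad(0\leq r\leq k,\ 0\leq s\leq l). \]

In \cite{bg,ik,kz}, the pairing of a Hecke eigenform with a product of two Eisenstein series is a period multiplied by an $L$-value, and this $L$-value is shown to be non-zero. For a non-arithmetic lattice there is no Euler product to appeal to. Moreover, the Eisenstein series of $\Gamma$ do not converge absolutely when $a-b$ is $1$ or $2$. We work instead with the Eisenstein series of a subgroup of infinite index, generated by translations at two cusps, and then move them to a finite cover. This gives the next theorem, which implies Theorem \ref{main}.

\begin{theorem}\label{periods}
Let $a>b$ and $a'>b'$. Suppose that $\int_{M'}\omega\wedge\alpha\wedge\alpha'=0$ for every finite cover $M'$ of $M$ and all closed $1$-forms $\alpha,\alpha'$ on $M'$ with values in $V_{a,b},V_{a',b'}$. Then $P_{a'-i,\,b-j}(u,v)=0$ for all cusp vectors $u$ and $v$.
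\end{theorem}

\noindent
The idea of carrying homology from a subgroup to a finite cover appears, for constant coefficients, in \cite{bhw}, where virtual retractions are used. A retraction does not respect our coefficients, and its role is played here by the spectral gap used in \cite{bv}.

Section 2 deduces Theorem \ref{main} and Corollary \ref{surf} from Theorem \ref{periods}. In section 3 we prove Theorems \ref{bianchi} and \ref{periods}. Both proofs rest on an integral formula for the periods, which is established in section 4.

\section{Proofs of Theorem \ref{main} and Corollary \ref{surf}}

Theorem \ref{periods} is assumed throughout this section. For $\gamma\in\Gamma$, the difference $c(\gamma)=f(\gamma p)-\gamma f(p)$ does not depend on $p\in\HH$, and hence
\begin{equation}\label{cocycle}
\phi(\gamma u)=\gamma\phi(u)+c(\gamma).
\end{equation}
If $\phi$ is constant, we may change $f$ by a constant so that $\phi=0$. Then $c=0$, and $f$ descends to a compactly supported section on $M$. Thus
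\begin{equation}\label{const}
\phi\mbox{ is constant}\quad\Longrightarrow\quad[\omega]=0\mbox{ in }H^1_c(M,V_{k,l}^*).
\end{equation}
We next show that, for any single pair $(r,s)$,
\begin{equation}\label{rigid}
P_{r,s}=0\quad\Longrightarrow\quad[\omega]=0\mbox{ in }H^1(M,V_{k,l}^*).
\end{equation}
If $P_{r,s}=0$, we can define a function on pairs of cusp vectors by
\[ F(u,v)=\bigl\langle\phi(u),u^rv^{k-r}\bar u^s\bar v^{\,l-s}\bigr\rangle=\bigl\langle\phi(v),u^rv^{k-r}\bar u^s\bar v^{\,l-s}\bigr\rangle . \]
For fixed $u$, the first expression is a polynomial in $(v,\bar v)$ of bidegree $(k-r,l-s)$. The cusp vectors are dense in $\C^2$. By interpolation, there are finitely many cusp vectors $v_m$, and polynomials $Q_m$ of that bidegree, such that $F(u,v)=\sum_mF(u,v_m)Q_m(v)$. By the second expression, $F(u,v_m)$ is a polynomial in $(u,\bar u)$ of bidegree $(r,s)$. It follows that $F(u,u)$ is a polynomial of bidegree $(k,l)$. In other words, there is an $h\in V_{k,l}^*$ with
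\[ \langle\phi(u)-h,\,u^k\bar u^l\rangle=0 \]
for all cusp vectors $u$. Comparing this identity at $u$ and at $\gamma u$, and using \eqref{cocycle}, we obtain
\[ \bigl\langle c(\gamma)+\gamma h-h,\,(\gamma u)^k(\overline{\gamma u})^l\bigr\rangle=0 . \]
By density, $c(\gamma)=h-\gamma h$. Hence $f-h$ descends to $M$, which proves \eqref{rigid}.

Let $W\subset H^2(M,V_{k,l})$ be spanned by the transfers to $M$ of the cup products on all finite covers. By Poincar\'e duality, $H^1_c(M,V_{k,l}^*)$ is dual to $H^2(M,V_{k,l})$, and $[\omega]$ annihilates $W$ exactly when it satisfies the hypothesis of Theorem \ref{periods}. In that case $\omega$ is exact by \eqref{rigid}, so it annihilates every closed compactly supported $2$-form. Therefore $W$ contains all interior classes. If $k=l=0$, the vanishing of $P_{0,0}$ says that $\phi$ is constant, and \eqref{const} gives $W=H^2(M,\C)$.

Since $W$ is finite-dimensional, finitely many covers suffice to span it. Let $M'$ be a finite regular cover of $M$ which covers all of them. If $\beta$ is a cup product on one of these covers, the pull-back to $M'$ of its transfer is a rational multiple of the sum of the deck translates of the pull-back of $\beta$. Each translate is a cup product on $M'$. This proves Theorem \ref{main}.

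For Corollary \ref{surf}, note that $[S']$ is the transfer of $[S]$, so it vanishes if $[S]$ does. If $[S]\neq0$, choose $\beta\in H^2(M,\C)$ with $\beta([S])\neq0$. We apply Theorem \ref{main} with $a=a'=i=2$ and $b=b'=0$, in which case \eqref{proj} is a multiple of the trace form. The pull-back of $\beta$ is a sum of cup products and is non-zero on $[S']$, so one of the summands is non-zero on $[S']$. \qed

\section{Eisenstein series and the proofs of Theorems \ref{bianchi} and \ref{periods}}

A point $p=(z,y)$ of $\HH$ determines a Hermitian norm on $\C^2$ and a height function,
\[ \|u\|_p^2=\frac{|u_1-zu_2|^2+y^2|u_2|^2}{y},\qquad y_u(p)=\|u\|_p^{-2}\qquad(u=u_1e_1+u_2e_2). \]
We have $y_{gu}(gp)=y_u(p)$ for $g\in G$, and $y_{e_1}=y$. The sets $\{y_u>Y\}$ are the horoballs at $u$. These norms induce a $G$-invariant metric on the flat bundle with fibre $V_{a,b}$, which we use from now on. The action of the diagonal matrices on $\eta_{a,b}(e_1)$ shows that
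\begin{equation}\label{homog}
\eta_{a,b}(\lambda u)=\lambda^{-a-2}\,\bar\lambda^{b}\,\eta_{a,b}(u)\quad(\lambda\in\C^\times),\qquad|\eta_{a,b}(u)|=C_{a,b}\,y_u^{1+(a-b)/2}.
\end{equation}
Since the upper triangular subgroup is transitive on $\HH$, the norms of the covariant derivatives of $\eta_{a,b}(u)$ are constant multiples of the same power of $y_u$. Also, $y_u(p)/y_u(p')\leq e^{{\rm dist}(p,p')}$. Consequently, a series of forms $\eta_{a,b}(u)$ which converges absolutely at one point converges locally uniformly to a smooth closed form.

Let $a>b$ and $a'>b'$, and abbreviate $\eta=\eta_{a,b}$ and $\eta'=\eta_{a',b'}$. By \eqref{homog}, $\eta(u)\wedge\eta'(v)=0$ whenever $[u,v]=0$. For cusp vectors with $[u,v]\neq0$, we set
\[ I(u,v)=\int_{\HH}\omega\wedge\eta(u)\wedge\eta'(v). \]
Two facts from section 4 (Proposition \ref{bound} and Theorem \ref{formula}) will be used. The first is the estimate
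\begin{equation}\label{J}
\int_{\{y_u\leq Y,\ y_v\leq Y\}}(y_uy_v)^{3/2}\,d{\rm vol}\ \leq\ 8\pi\,Y^{1/2}\,|[u,v]|^{-5/2}.
\end{equation}
The second is the identity
\begin{equation}\label{I}
I(u,v)=\kappa\,\frac{\overline{[u,v]}^{\,j}}{[u,v]^{k+i+2}}\,P_{a'-i,\,b-j}(u,v),
\end{equation}
in which $\kappa\neq0$ depends only on $a,a'$ and $i$.

We also need the following known spectral gap. For closed manifolds it is contained in \cite[Lemma 4.1]{bv}; we recall why it does not depend on compactness.

\begin{lemma}\label{gap}
Let $a\neq b$, and let $X$ be the quotient of $\HH$ by a discrete torsion-free subgroup of $G$. If $\sigma$ is a smooth, closed, compactly supported $V_{a,b}$-valued form on $X$, then $\sigma=d\beta$ for a smooth form $\beta$ with $\|\beta\|_{L^2}\leq2\|\sigma\|_{L^2}$.
\end{lemma}
\begin{proof}
By Kuga's lemma \cite[Chapter II, \S2]{bw}, the Hodge Laplacian $\Delta$ is the Casimir eigenvalue of $V_{a,b}$ minus the Casimir operator of the regular representation on the quotient of $G$. The former equals
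\[ \Bigl(\frac{a+b+2}{2}\Bigr)^2+\Bigl(\frac{a-b}{2}\Bigr)^2-1 . \]
By the Gelfand--Naimark classification, an irreducible unitary representation of $G$ has Casimir eigenvalue $m^2+\nu^2-1$, where $m$ is the smallest spin of its ${\rm SU}(2)$-types, and either $\nu^2\leq0$, or $m=0$ and $\nu^2\leq1$. It contributes to $V_{a,b}$-valued forms only if $m\leq(a+b+2)/2$. Decomposing the regular representation as a direct integral, we find $\Delta\geq(a-b)^2/4\geq1/4$ in every degree.

Since $X$ is complete, $\Delta$ is essentially self-adjoint, and $\tau=\Delta^{-1}\sigma$ is smooth. The form $d\tau$ is square-integrable and harmonic, so it vanishes. Hence $\beta=d^*\tau$ satisfies $d\beta=\sigma$ and $\|\beta\|^2=(\sigma,\tau)\leq4\|\sigma\|^2$.
\end{proof}

Finally, every finitely generated subgroup $H$ of $\Gamma$ is an intersection of subgroups of finite index, by the work of Agol \cite[\S9]{ag} and Wise \cite{wi}. By Scott's criterion \cite[Lemma 1.4]{sc}, this has the following consequence:
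\begin{equation}\label{lerf}
\parbox{0.85\textwidth}{for each compact set $B\subset H\bs\HH$, there is a subgroup $\Gamma'\supset H$ of finite index in $\Gamma$ such that $H\bs\HH\to\Gamma'\bs\HH$ is injective on $B$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{periods}]
Suppose that $P_{a'-i,b-j}(u,v)\neq0$ for some $u,v$. Then $[u,v]\neq0$. After rescaling $v$ and conjugating $\Gamma$, we may assume that $(u,v)=(e_1,e_2)$, so that $I(e_1,e_2)\neq0$ by \eqref{I}. Fix $Y$ so large that the closed horoballs $\{y_u\geq Y\}$, for $u\in\Gamma e_1\cup\Gamma e_2$, miss the support of $\omega$ and are disjoint when based at different cusps. We construct a cover violating the hypothesis in three steps.

\medskip\noindent
\emph{Step 1: a subgroup generated at two cusps.} There are lattices $\Lambda,\Lambda'\subset\C$ such that, for every positive integer $L$, the groups
\[ U=\left\{\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}\ \Big|\ \lambda\in L\Lambda\right\},\qquad
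U'=\left\{\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}\ \Big|\ \lambda\in L\Lambda'\right\} \]
lie in $\Gamma$. Let $H$ be the group they generate. We take $L$ so large that all the non-zero $\lambda$ satisfy $|\lambda|\geq2$ and
\[ \delta:=\sum_{0\neq\lambda\in L\Lambda}(|\lambda|-1)^{-5/2}+\sum_{0\neq\lambda\in L\Lambda'}(|\lambda|-1)^{-5/2}\leq\frac12 . \]
Note that $\delta\to0$ as $L\to\infty$.

Apply to $e_1$ or $e_2$ a succession of non-trivial elements taken alternately from $U$ and $U'$, with parameters $\lambda_1,\ldots,\lambda_m$, where the first element moves the vector. At each stage, $\lambda_t$ times the larger coordinate is added to the smaller one. The coordinate just changed becomes the larger one, and the maximum of the two absolute values is multiplied by at least $|\lambda_t|-1$. If the last element belongs to $U'$, the resulting vector $w$ therefore satisfies
\[ |[e_1,w]|\geq\prod_{t=1}^m(|\lambda_t|-1). \]
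In particular, the stabilizer in $H$ of the line $\C e_1$ is $U$. Apart from the orbits of $(e_1,e_1)$ and $(e_1,e_2)$, every $H$-orbit in $He_1\times He_1$ or $He_1\times He_2$ contains such a pair $(e_1,w)$. The same argument applies with $e_1$ and $e_2$ exchanged. Hence, for $\mu,\nu\in\{1,2\}$,
\begin{equation}\label{words}
\sum_{\substack{(u,v)\in H\bs(He_\mu\times He_\nu)\\(u,v)\neq(e_\mu,e_\nu)}}|[u,v]|^{-5/2}\ \leq\ \sum_{m\geq1}\delta^m\ \leq\ 2\delta .
\end{equation}

\medskip\noindent
\emph{Step 2: the Eisenstein series of $H$.} Put $X=H\bs\HH$, and let $C=U\bs\{y_{e_1}\geq Y\}$ and $C'=U'\bs\{y_{e_2}\geq Y\}$, regarded as subsets of $X$. Consider
\[ E=\sum_{u\in He_1}\eta(u),\qquad E'=\sum_{v\in He_2}\eta'(v),\qquad\Theta=\sum_{u\in He_1}y_u^{3/2}\,{\bf 1}_{\{y_u\leq Y\}} . \]
Unfolding, and using \eqref{J} and \eqref{words}, we get
\[ \int_X\Theta^2\,d{\rm vol}\ \leq\ \int_{U\bs\{y\leq Y\}}y^3\,d{\rm vol}+16\pi Y^{1/2}\delta\ <\ \infty . \]
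At each point, at most one $u\in He_1$ has $y_u>Y$. Since $1+(a-b)/2\geq3/2$, it follows that $E$ is a smooth closed form on $X$, and that $|E|\ll\Theta$ outside $C$. Thus $E$ is square-integrable on $X\setminus C$. In the same way, $E'$ is smooth, closed, and square-integrable on $X\setminus C'$.

The form $\omega$ is bounded, and on its support all the heights $y_u$ and $y_v$ are at most $Y$. By \eqref{J} and \eqref{words}, we may unfold once more to obtain
\[ T:=\int_X\omega\wedge E\wedge E'=\sum_{(u,v)\in H\bs(He_1\times He_2)}I(u,v)=I(e_1,e_2)+O(\delta), \]
with an implied constant independent of $L$. We now fix $L$ so large that $T\neq0$.

\medskip\noindent
\emph{Step 3: passage to a finite cover.} Since $X$ is complete, there are smooth compactly supported functions $\psi_R\colon X\to[0,1]$ with $|d\psi_R|\leq1$ which equal $1$ on the ball of radius $R$ about a fixed point. For large $R$, this ball contains neighbourhoods of the tori $\partial C$ and $\partial C'$. Define a smooth form $E_R$ on $X$ by
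\[ E_R=E\ \mbox{ on }C,\qquad E_R=\psi_RE\ \mbox{ on }X\setminus C, \]
and define $E'_R$ similarly. The form $dE_R$ vanishes on $C$ and equals $d\psi_R\wedge E$ elsewhere. It is supported in $B_R={\rm supp}\,\psi_R$, and $\|dE_R\|_{L^2}\to0$ as $R\to\infty$ by Step 2. The same holds for $dE'_R$.

By \eqref{lerf}, there is a finite cover $M_R$ of $M$, covered by $X$, in which $B_R$ embeds. The maps from $C$ and $C'$ to $M_R$ are proper. Summing $E_R$ and $E'_R$ over the fibres of $X\to M_R$ therefore gives smooth forms $\alpha_R$ and $\alpha'_R$ on $M_R$. Their differentials have compact support, and
\[ \|d\alpha_R\|_{L^2}=\|dE_R\|_{L^2},\qquad\|d\alpha'_R\|_{L^2}=\|dE'_R\|_{L^2} . \]
Let $\Sigma_R$ be the support of $\omega$ on $M_R$. A point of $\Sigma_R$ has no preimage in $C\cup C'$ and at most one in $B_R$. Hence the $L^2$-norms of $\alpha_R$ and $\alpha'_R$ on $\Sigma_R$ are bounded independently of $R$, and
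\[ \int_{M_R}\omega\wedge\alpha_R\wedge\alpha'_R=\int_X\psi_R^2\,\omega\wedge E\wedge E'\longrightarrow T . \]
Lemma \ref{gap} provides smooth forms $\beta_R,\beta'_R$ on $M_R$, with $L^2$-norms tending to $0$, such that $\alpha_R-\beta_R$ and $\alpha'_R-\beta'_R$ are closed. The supremum of $|\omega|$ is the same on every cover, so the Cauchy--Schwarz inequality on $\Sigma_R$ gives
\[ \int_{M_R}\omega\wedge(\alpha_R-\beta_R)\wedge(\alpha'_R-\beta'_R)\longrightarrow T\neq0 . \]
This contradicts the hypothesis.
\end{proof}

For Bianchi groups, we use the classical device of writing a product of two Eisenstein series as a sum over $2\times2$ matrices (compare \cite{do}).

\begin{proof}[Proof of Theorem \ref{bianchi}]
The cusps are the points of $\PP(K)$. Let $\MM$ be the set of $2\times2$ matrices over $\OO$ with non-zero determinant, and write $I(A)=I(u,v)$ if $A\in\MM$ has columns $u,v$. Let $N'$ be a non-zero multiple of $N$, and let $\xi$ be a matrix over $\OO/N'$ with columns $\xi_1,\xi_2$. The Eisenstein series of level $N'$ converge absolutely and locally uniformly, and $\omega$ has compact support. Unfolding therefore gives
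\begin{equation}\label{unfold}
\int_{\Gamma(N')\bs\HH}\omega\wedge E_{a,b}(\xi_1)\wedge E_{a',b'}(\xi_2)=\sum_{\substack{A\in\Gamma(N')\bs\MM\\A\equiv\xi\bmod N'}}I(A),
\end{equation}
and the sum converges absolutely. Taking $N'=N$ and summing over $\xi$, we see that $\sum_{\Gamma\bs\MM}|I(A)|<\infty$.

\medskip\noindent
(i) Suppose that \eqref{unfold} vanishes for all $N'$ and $\xi$. Fix $A_0\in\MM$, and take $N'=m!\,N$ and $\xi\equiv A_0$. If a $\Gamma$-orbit meets the class $\xi$, it contributes $[\Gamma_\xi:\Gamma(N')]$ equal terms to \eqref{unfold}, where $\Gamma_\xi$ is the stabilizer of $\xi$. Hence the sum of $I(A)$ over the $\Gamma$-orbits meeting $\xi$ is zero.

These sets of orbits decrease as $m$ grows. Suppose that the orbit of $A$ belongs to all of them, say $\gamma_mA\equiv A_0\bmod m!\,N$. Then $\det A=\det A_0$, and $\gamma_mAA_0^{-1}\in\Gamma$ as soon as $\det A_0$ divides $m!$. Thus $A\in\Gamma A_0$. Letting $m\to\infty$, we obtain $I(A_0)=0$. By \eqref{I}, the conclusion of Theorem \ref{periods} holds. The argument of section 2 now applies, with only principal congruence covers allowed.

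\medskip\noindent
(ii) Suppose that $\omega$ annihilates the products in the statement. By Poincar\'e duality and \eqref{const}, it suffices to show that $\phi$ is constant. For the product indexed by $(r,s)$, we have
\[ i=n-k-2,\quad j=0,\quad a'-i=r,\quad b-j=s,\quad a-b\geq3,\quad a'-b'\geq3 . \]
Let ${\rm GL}_2(\C)$ act on $V_{k,l}^*$ by the contragredient representation. For $A\in\MM$ and $x,x'\in\PP(K)$, put
\[ \Phi_A(x,x')=(\det A)^{-n}A^{-1}\bigl(\phi(Ax)-\phi(Ax')\bigr)\in V_{k,l}^* . \]
By \eqref{cocycle}, this depends only on $\Gamma A$. Moreover,
\begin{equation}\label{right}
\Phi_{AB}(x,x')=(\det B)^{-n}B^{-1}\Phi_A(Bx,Bx')\qquad(B\in\MM).
\end{equation}
The value of $\Phi_A(\infty,0)$ on $e_1^re_2^{k-r}\bar e_1^{\,s}\bar e_2^{\,l-s}$ is $(\det A)^{-n}P_{r,s}(Ae_1,Ae_2)$. By \eqref{I} and \eqref{unfold}, we therefore have
\begin{equation}\label{zero}
\sum_{\substack{A\in\Gamma\bs\MM\\A\equiv\xi\bmod N}}\Phi_A(x,x')=0\quad\mbox{for all }\xi,
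\end{equation}
with absolute convergence, when $(x,x')=(\infty,0)$. By \eqref{right}, the same holds for $(x,x')=(B\infty,B0)$ with $B\in\SL(\OO)$. The Euclidean algorithm joins any two cusps by a chain of such pairs, as in \cite{cr,ma}, and $\Phi_A$ is additive along chains. So \eqref{zero} holds for all $x$ and $x'$.

Let $\mathcal L\subset\OO^2$ be a submodule whose index ideal is non-zero and prime to $N$. Since $\OO$ is a principal ideal domain, $\mathcal L$ is spanned by the rows of some $B\in\MM$. Applying \eqref{zero} to $\xi=B^{-1}\bmod N$ and the pair $(Bx,Bx')$, and using \eqref{right}, we find
\begin{equation}\label{sub}
\sum_{\substack{A\in\Gamma\bs\MM\\A\equiv1\bmod N}}{\bf 1}_{\mathcal L}(A)\,\Phi_A(x,x')=0 .
\end{equation}
Here ${\bf 1}_{\mathcal L}(A)$ is $1$ if both rows of $A$ lie in $\mathcal L$, and $0$ otherwise. For a prime ideal $\mathfrak p\nmid N$, the function
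\[ 1-\sum_{\OO^2/\mathcal L\,\cong\,\OO/\mathfrak p}{\bf 1}_{\mathcal L}(A)+|\OO/\mathfrak p|\,{\bf 1}_{\mathfrak p\OO^2}(A) \]
is the indicator of the condition $\mathfrak p\nmid\det A$, as one checks for each possible rank of $A$ modulo $\mathfrak p$. We have ${\bf 1}_{\mathcal L}{\bf 1}_{\mathcal L'}={\bf 1}_{\mathcal L\cap\mathcal L'}$. Hence \eqref{sub} remains true with ${\bf 1}_{\mathcal L}$ replaced by a product of finitely many of these indicators. By absolute convergence, we may pass to the product over all $\mathfrak p\nmid N$.

For the surviving terms, $\det A$ is a unit congruent to $1$ modulo $N$. Since $|N|>2$, this unit is $1$, and so $A\in\Gamma$. We conclude that $\phi(x)-\phi(x')=\Phi_1(x,x')=0$.
\end{proof}

\section{Products of two Eisenstein forms and periods}

It remains to establish \eqref{J} and \eqref{I}. We use coordinates adapted to the geodesic from $0$ to $\infty$. Let $\rho$ be the distance to this geodesic, and put
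\[ e^{2\tau}=|z|^2+y^2,\qquad\theta=\arg z,\qquad t=|z|^2e^{-2\tau}=\tanh^2\rho . \]
Then
\[ y_{e_1}=\frac{e^{\tau}}{\cosh\rho},\qquad y_{e_2}=\frac{e^{-\tau}}{\cosh\rho},\qquad d{\rm vol}=\sinh\rho\cosh\rho\,d\rho\,d\tau\,d\theta . \]

\begin{proposition}\label{bound}
The inequality \eqref{J} holds for all $Y>0$ and all $u,v\in\C^2$ with $[u,v]\neq0$.
\end{proposition}
\begin{proof}
By $G$-invariance, we may take $(u,v)=(\lambda e_1,\lambda e_2)$, where $\lambda^2=D:=[u,v]$. Then $y_uy_v=(|D|\cosh\rho)^{-2}$, and the domain of integration is $|\tau|\leq\log(Y|D|\cosh\rho)$. Since $\log x\leq x^{1/2}$, the integral is at most
\[ 4\pi\,Y^{1/2}|D|^{-5/2}\int_0^\infty\frac{\sinh\rho}{(\cosh\rho)^{3/2}}\,d\rho=8\pi\,Y^{1/2}|D|^{-5/2}. \qedhere \]
\end{proof}

\begin{theorem}\label{formula}
Let $a>b$ and $a'>b'$. For cusp vectors $u,v$ with $[u,v]\neq0$, the integral $I(u,v)$ converges absolutely, and \eqref{I} holds with
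\[ \kappa=\pm2\pi\sqrt{-1}\,\sum_{m\geq0}\binom{a-i}{m}\binom{a'-i}{m}\int_0^1t^m(1-t)^i\,dt\ \neq\ 0 . \]
\end{theorem}
\begin{proof}
The form $\omega$ is bounded and vanishes on horoballs at $u$ and $v$. Absolute convergence therefore follows from \eqref{homog} and Proposition \ref{bound}.

We first treat $(u,v)=(e_1,e_2)$. The matrix $g=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ sends $e_1$ to $e_2$ and $e_2$ to $-e_1$. The $z$-coordinate of $g^{-1}(z,y)$ is $-w$, where $w=\bar z\,e^{-2\tau}$. Hence
\[ \eta'(e_2)=(-1)^{a'+1}(e_1+we_2)^{a'}\,\bar e_2^{\,b'}\,dw . \]
We have $zw=t$, so $[ze_1+e_2,\,e_1+we_2]=t-1$. By \eqref{proj}, the closed form $\Omega=\eta(e_1)\wedge\eta'(e_2)$ is
\[ \Omega=(-1)^{a'+i+1}(1-t)^i\,(ze_1+e_2)^{a-i}(e_1+we_2)^{a'-i}\,\bar e_1^{\,b-j}\bar e_2^{\,b'-j}\,dz\wedge dw . \]

Fix $0<t_0<1$. For large $\tau_0$, the function $f$ equals $\phi(e_1)$ on $\{t\leq t_0,\ \tau\geq\tau_0\}$ and $\phi(e_2)$ on $\{t\leq t_0,\ \tau\leq-\tau_0\}$. We apply Stokes' theorem to $\omega\wedge\Omega=d\langle f,\Omega\rangle$ on the solid cylinder $\{t\leq t_0,\ |\tau|\leq\tau_0\}$. On its lateral surface $zw$ is constant, so that $dz\wedge dw$, and hence $\Omega$, restricts to zero.

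On either of the two end discs, $dz\wedge dw=-\sqrt{-1}\,dt\wedge d\theta$. Integration over $\theta$ removes the monomials $z^mw^{m'}$ with $m\neq m'$. The remaining part of $(ze_1+e_2)^{a-i}(e_1+we_2)^{a'-i}$ is
\[ e_1^{a'-i}e_2^{a-i}\sum_{m\geq0}\binom{a-i}{m}\binom{a'-i}{m}t^m, \]
which does not depend on $\tau$. The two discs carry opposite orientations. Letting $t_0\to1$, we obtain
\[ I(e_1,e_2)=\kappa\,\bigl\langle\phi(e_1)-\phi(e_2),\ e_1^{a'-i}e_2^{a-i}\,\bar e_1^{\,b-j}\bar e_2^{\,b'-j}\bigr\rangle=\kappa\,P_{a'-i,\,b-j}(e_1,e_2). \]
All terms in the sum defining $\kappa$ are non-negative, and the term with $m=0$ is positive. Thus $\kappa\neq0$.

In general, after conjugating $\Gamma$ we may assume that $(u,v)=(e_1,De_2)$ with $D=[u,v]$. By \eqref{homog} and the definition of the periods,
\begin{align*}
I(e_1,De_2)&=D^{-a'-2}\,\bar D^{\,b'}\,I(e_1,e_2),\\
P_{a'-i,\,b-j}(e_1,De_2)&=D^{a-i}\,\bar D^{\,b'-j}\,P_{a'-i,\,b-j}(e_1,e_2).
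\end{align*}
Since $a+a'-i+2=k+i+2$, these two identities give \eqref{I}.
\end{proof}

\end{document}
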